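\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\newcommand{\DD}{D^{\Delta}}
\newcommand{\Lu}{L\langle u\rangle}
\newcommand{\Mv}{M\langle v\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\RMod}{{}_R\mathsf{Mod}}
\newcommand{\pp}{Rpp_k^\Delta}
\newcommand{\RP}{R\mathcal{P}^\Delta}
\newcommand{\RD}{R\mathcal{D}^\Delta}
\newcommand{\ID}{\mathcal{I}^\Delta}

\title{The $\DD$-pair biset category via traces}
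\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Fix a prime $p$. Boltje, Bouc and Y\i lmaz proved that, over an integral domain
containing the inverses of all $p'$-integers and all roots of unity of
$p'$-order, diagonal $p$-permutation functors amount to linear functors on a
quotient of the category of diagonal $\DD$-pair bisets. We give a short proof
under the same hypotheses. To a biset with an automorphism of $p'$-order we
attach the sum of its eigenspaces, weighted by their eigenvalues. This trace is
multiplicative, and traces of transitive bisets provide a basis of every
morphism module of the diagonal $p$-permutation category. These two facts
replace the double coset computations and the theory of essential algebras used
in the original proof.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $R$ be
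an integral domain which contains $1/n$ and a primitive $n$-th root of unity for
every positive integer $n$ prime to $p$. Diagonal $p$-permutation functors over
$R$ are the $R$-linear functors from a category $\pp$ to the category $\RMod$ of
$R$-modules. The objects of $\pp$ are the finite groups, and its morphisms are
$R$-linear combinations of $p$-permutation bimodules that are projective on each
side. Bouc and Y\i lmaz introduced these functors in \cite{BY20}, applied them
to blocks in \cite{BY22}, and studied them with coefficients of characteristic
$p$ in \cite{BYp}.

A \emph{$\DD$-pair} $(L,u)$ is a finite $p$-group $L$ together with an
automorphism $u$ of $p'$-order. In \cite{BBY}, Boltje, Bouc and Y\i lmaz build a
category $\overline{\RP}$ out of bisets for such pairs. Their main theorem
\cite[Theorem~11.6 and Corollary~11.7]{BBY} says that $\overline{\RP}$ is
isomorphic to a category $\RD$ cut out of $\pp$ by idempotents, and that
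$\overline{\RP}$ and $\pp$ have equivalent categories of $R$-linear functors to
$\RMod$. Their proof, the only one we know of, has two parts. The passage from
$\pp$ to $\RD$ uses the results of \cite{BYp} on essential algebras, which rest
on induction theorems of Boltje--K\"ulshammer and of Artin. The isomorphism is
obtained by finding bases in both categories and computing both sets of
structure constants. For $\RD$ this takes the tensor product formula of
\cite{Bo10}, character sums, and the orders of several auxiliary groups.

The purpose of this paper is to prove the same theorem without these tools. We
work with bisets carrying a compatible permutation $\sigma$ of $p'$-order, see
Section~\ref{sec bisets}. When $\sigma$ commutes with the group actions, such a
biset has a \emph{trace}, which is a morphism in $\pp$, see
Section~\ref{sec trace}. The trace is multiplicative, and it discards the orbits
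moved by $\sigma$, just as the composition of $\DD$-pair bisets does. It
therefore gives a functor to $\RD$ with no computation of structure constants,
see Section~\ref{sec composition}. A single basis theorem, proved in
Section~\ref{sec basis} for arbitrary finite groups, then shows that this
functor is full, determines its kernel, and yields the passage from $\pp$ to
$\RD$, see Section~\ref{sec main}. Beyond basic module theory we use three
classical results, each stated where it is needed: Glauberman's lemma, the
invertibility of the table of modular trace functions, and Brou\'e's
parametrization of $p$-permutation modules. No result of \cite{BBY} or
\cite{BY20,BY22,BYp} is used.

The categories, the idempotents and the plan of going through $\RD$ are those of
\cite{BBY}, and our functor turns out to be theirs. Our trace is Brauer's
lifting of eigenvalues, with eigenspaces recorded as modules instead of by their
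dimensions. Its vanishing on cyclically permuted summands parallels the
``traceless objects'' of Lusztig \cite[Chapter~11]{Lu}. The pairs that index our
basis also index the primitive idempotents of the $p$-permutation ring in
characteristic zero \cite{BT}, and basis elements attached to the trivial
subgroup occur in \cite{Bo24}, where they are denoted by $v_x$.

\begin{notation}
Groups and the sets they act on are finite, and $kG$-modules are finite
dimensional. We fix an embedding $\zeta\mapsto\tilde\zeta$ of the group of roots
of unity of $k$ into $R^\times$. We write $|g|$ for the order of $g$, and put
${}^gQ:=gQg^{-1}$. For a $\DD$-pair $(L,u)$ we put
$\Lu:=L\rtimes\langle u\rangle$ and $L^u:=\{l\in L\mid u(l)=l\}$.

An $(H,G)$-biset or a $(kH,kG)$-bimodule carries the left action
$(h,g)x=hxg^{-1}$ of $H\times G$. A subgroup of $H\times G$ is \emph{diagonal}
if it meets both factors trivially. A biset is \emph{bifree} if it is free on
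each side, that is, if its point stabilizers are diagonal.

Direct summands of permutation $kG$-modules are called \emph{$p$-permutation
modules}. Their split Grothendieck group, with scalars extended to $R$, is
denoted by $RT(G)$. It is $R$-free on the classes of the indecomposable ones.
The indecomposable modules with diagonal vertices span a submodule
$RT^\Delta(H,G)$ of $RT(H\times G)$. This is the module of morphisms from $G$ to
$H$ in $\pp$. Composition is the tensor product of bimodules and is written as
juxtaposition.
\end{notation}

\section{Twisted bisets and $\DD$-pair bisets}\label{sec bisets}

In this section we put the definition of $\overline{\RP}$ in a form suited to
our proof.

\begin{definition}
Let $u$ and $v$ be automorphisms of groups $G$ and $H$. A \emph{twisted
$((H,v),(G,u))$-biset} is a bifree $(H,G)$-biset $X$ with a permutation $\sigma$
of $p'$-order such that
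\[
\sigma(hxg)=v(h)\,\sigma(x)\,u(g)\qquad(h\in H,\ x\in X,\ g\in G).
\]
Isomorphisms are required to commute with $\sigma$. We abbreviate
$(G,\mathrm{id}_G)$ to $G$. So for a twisted $(H,G)$-biset, $\sigma$ is a biset
automorphism.

The map $\sigma$ permutes the $H\times G$-orbits of $X$. We denote by $X^\circ$
the union of the $\sigma$-stable orbits. If $Y$ is a twisted
$((K,w),(H,v))$-biset, then $YX$ denotes the twisted $((K,w),(G,u))$-biset
$Y\times_HX$ with $\sigma(y,x)=(\sigma y,\sigma x)$. Up to the usual
isomorphisms, this product is associative and distributes over disjoint unions.
\end{definition}

Let $(L,u)$, $(M,v)$ and $(N,w)$ be $\DD$-pairs. If $Q\le M\times L$ is diagonal
and $(v,u)$-invariant, then $(M\times L)/Q$ is a twisted $((M,v),(L,u))$-biset
with $\sigma((m,l)Q)=(v(m),u(l))Q$. We denote it by $\Omega_Q$.

We use Glauberman's lemma \cite[Lemma~3.24]{Is} in the following form: if a
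cyclic $p'$-group $C$ acts on a $p$-group $P$, then $C$ has a fixed point in
every $(P\rtimes C)$-set on which $P$ is transitive.

\begin{lemma}\label{lem orbits}
Let $\Omega$ be a twisted $((M,v),(L,u))$-biset and $\Gamma$ a twisted
$((N,w),(M,v))$-biset.

\smallskip
{\rm (a)} Every $\sigma$-stable orbit of $\Omega$ is isomorphic to some
$\Omega_Q$.

\smallskip
{\rm (b)} $(\Gamma\Omega)^\circ$ is the union of the orbits of the elements
$(\gamma,\omega)$ with $\sigma\gamma=\gamma$ and $\sigma\omega=\omega$.
\end{lemma}

\begin{proof}
(a) By Glauberman's lemma the orbit contains a point $\omega$ fixed by $\sigma$.
Its stabilizer $Q$ is diagonal and $(v,u)$-invariant, and the map
$(m,l)Q\mapsto m\omega l^{-1}$ commutes with $\sigma$.

(b) The preimage in $\Gamma\times\Omega$ of an orbit of $\Gamma\Omega$ is a
single orbit of the $p$-group $N\times M\times L$, acting by
$(n,m,l)(\gamma,\omega)=(n\gamma m^{-1},m\omega l^{-1})$. By Glauberman's lemma
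it is stable under $\sigma\times\sigma$ if and only if it contains a fixed
point.
\end{proof}

By (a), the restriction of $\sigma$ to $\Omega^\circ$ defines an action of
$\langle(v,u)\rangle$. Hence the twisted bisets with $\Omega=\Omega^\circ$ are
exactly the \emph{diagonal $((M,v),(L,u))$-bisets} of
\cite[Definitions~4.1 and~6.1]{BBY}. By (b), the composition
$\Gamma\times_{M,v}\Omega$ of \cite[Definition~4.5]{BBY} is
$(\Gamma\Omega)^\circ$. A stable orbit of a product lies over stable orbits of
the factors, so both bracketings of a triple composition give
$(\Theta\Gamma\Omega)^\circ$. The biset $\Id_{(L,u)}:=L$, with $\sigma=u$, is an
identity.

\begin{definition}[{\cite[Sections~7 and~11]{BBY}}]
The category $\RP$ has the $\DD$-pairs as objects. The morphisms from $(L,u)$ to
$(M,v)$ form the Grothendieck group of diagonal $((M,v),(L,u))$-bisets under
disjoint union, with scalars extended to $R$. Composition is induced by
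$(\Gamma,\Omega)\mapsto(\Gamma\Omega)^\circ$.

Let $\ID((M,v),(L,u))$ be the $R$-span of the differences
$[\Omega_Q]-[\Omega_{{}^{(v,1)}Q}]$, and put $\overline{\RP}:=\RP/\ID$. That
$\ID$ is an ideal will follow from Theorem~\ref{thm main}, which exhibits it as
the kernel of a functor.
\end{definition}

\section{The trace}\label{sec trace}

We now pass from sets with an automorphism to $p$-permutation modules.

\begin{definition}
Let $X$ be a $G$-set with a $G$-equivariant permutation $\sigma$ of $p'$-order.
The $kG$-module $kX$ is the direct sum of the eigenspaces $(kX)_\zeta$ of
$\sigma$. The \emph{trace} of $X$ is
\[
\tr(X):=\sum_\zeta\tilde\zeta\,[(kX)_\zeta]\in RT(G).
\]
It is additive on disjoint unions. For a twisted $(H,G)$-biset $X$, viewed as an
$(H\times G)$-set, we have $\tr(X)\in RT^\Delta(H,G)$, because $X$ is bifree.
\end{definition}

\begin{lemma}\label{lem trace}
Let $X$ be a twisted $(H,G)$-biset and $Y$ a twisted $(K,H)$-biset. Then
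\[
\tr(YX)=\tr(Y)\,\tr(X)\qquad\text{and}\qquad\tr(X)=\tr(X^\circ).
\]
\end{lemma}

\begin{proof}
We have $k[YX]\cong\bigoplus_{\eta,\zeta}(kY)_\eta\otimes_{kH}(kX)_\zeta$, and
$\sigma$ acts on the summand indexed by $(\eta,\zeta)$ as $\eta\zeta$. This
gives the first formula.

For the second, it suffices to show that $\tr(X)=0$ when $X$ consists of $n>1$
orbits $X_i$, $i\in\ZZ/n\ZZ$, with $\sigma X_i=X_{i+1}$. As $n$ divides the
order of $\sigma$, there is a primitive $n$-th root of unity $\xi\in k$. Let
$\theta$ be the bimodule automorphism of $kX$ that acts on $kX_i$ as $\xi^{-i}$.
Then $\sigma\theta=\xi\theta\sigma$, so $\theta$ maps $(kX)_\zeta$ onto
$(kX)_{\xi\zeta}$. Thus $\tr(X)=\tilde\xi\,\tr(X)$ in a free module over the
domain $R$. Since $\tilde\xi\neq1$, we get $\tr(X)=0$.
\end{proof}

\section{A basis}\label{sec basis}

In this section $G$ is any finite group. We show that $RT(G)$ has a basis of
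traces.

\begin{notation}
A \emph{pair in $G$} is a pair $(P,s)$, where $P$ is a $p$-subgroup of $G$ and
$s$ is a $p'$-element of $N_G(P)$. We set
\[
b(P,s):=\tr(G/P)\in RT(G),\qquad\text{where }\sigma(gP)=gs^{-1}P.
\]
This depends only on the conjugacy class of $(P,s)$: right multiplication by
$x^{-1}$ identifies $G/P$ and its permutation $\sigma$ with those attached to
$({}^xP,{}^xs)$.
\end{notation}

For a group $H$, consider the traces of the $p'$-elements of $H$, taken up to
conjugacy, on the simple $kH$-modules. By a theorem of Brauer they form a square
matrix that is invertible over $k$, see \cite[Chapters~1 and~2]{Na}. We need the
analogous statement over $R$. For a $kH$-module $V$ and a $p'$-element $s$, let
$\varphi_V(s)\in R$ be the sum of the $\tilde\zeta$ over the eigenvalues $\zeta$
of $s$ on $V$, counted with multiplicity.

\begin{lemma}\label{lem table}
The square matrix $(\varphi_V(s))$, indexed by the simple $kH$-modules and the
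conjugacy classes of $p'$-elements of $H$, is invertible over $R$.
\end{lemma}

\begin{proof}
Let $n$ be the $p'$-part of $|H|$, and choose primitive $n$-th roots of unity
$\xi\in k$ and $\varepsilon\in\mathbb C$. Lifting eigenvalues by
$\xi^i\mapsto\varepsilon^i$ gives the Brauer character table of $H$. Let
$d\in\ZZ[\varepsilon]$ be its determinant. A Galois automorphism
$\varepsilon\mapsto\varepsilon^a$ permutes the columns according to
$s\mapsto s^a$, so $d^2\in\ZZ$. The homomorphism $\ZZ[\varepsilon]\to k$,
$\varepsilon\mapsto\xi$, sends the table to the matrix of traces, so
$p\nmid d^2$. Since $R$ is a domain, there is also a homomorphism
$\ZZ[\varepsilon]\to R$ with $\varepsilon\mapsto\tilde\xi$. It sends the table
to $(\varphi_V(s))$ and $d^2$ to a unit.
\end{proof}

We recall the following from \cite{Br}, in particular from Theorem~3.2 there.
For a $p$-subgroup $P$ of $G$, the Brauer construction $W\mapsto W(P)$ is a
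$k$-linear functor from $kG$-modules to $k[N_G(P)/P]$-modules, and
$(kX)(P)\cong k[X^P]$ naturally in the $G$-set $X$. An indecomposable
$p$-permutation module $W$ has $W(P)=0$ unless $P$ lies in a vertex of $W$.
Finally, $W\mapsto W(P)$ induces a bijection between the isomorphism classes of
indecomposable $p$-permutation $kG$-modules with vertex $P$ and those of
indecomposable projective $k[N_G(P)/P]$-modules.

\begin{theorem}\label{thm basis}
Let $\mathcal S$ be a set of $p$-subgroups of $G$ closed under conjugation and
under taking subgroups. Let $(P,s)$ run through representatives of the conjugacy
classes of pairs in $G$ with $P\in\mathcal S$. Then the elements $b(P,s)$ form
an $R$-basis of the submodule of $RT(G)$ spanned by the indecomposable modules
with vertices in $\mathcal S$.
\end{theorem}

\begin{proof}
Fix $P\in\mathcal S$ and put $H:=N_G(P)$. The conjugacy classes of pairs whose
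first entry is conjugate to $P$ correspond to the conjugacy classes of
$p'$-elements $s$ of $H$. As $P$ acts trivially on every simple $kH$-module, the
indecomposable $p$-permutation modules with vertex $P$ correspond to the simple
$kH$-modules $V$. Write $W_V$ for the one such that $W_V(P)$ is the projective
cover of $V$ over $k[H/P]$.

Every indecomposable summand of $k[G/P]$ has a vertex contained in $P$. So the
matrix expressing the $b(P,s)$ in terms of indecomposable modules is block
triangular, with one square diagonal block for each conjugacy class in
$\mathcal S$. We compute the block of $P$.

The Brauer construction takes $k[G/P]_\zeta$ to $k[H/P]_\zeta$ and kills the
summands whose vertices are smaller than $P$. Hence the multiplicity of $W_V$ in
$k[G/P]_\zeta$ is $\dim_k\Hom_{kH}(k[H/P]_\zeta,V)$. Evaluation at the coset $P$
identifies $\Hom_{kH}(k[H/P],V)$ with $V$, and turns precomposition with
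$\sigma$ into the action of $s^{-1}$. The multiplicity is therefore the
dimension of the $\zeta$-eigenspace of $s^{-1}$ on $V$. So the coefficient of
$[W_V]$ in $b(P,s)$ is $\varphi_V(s^{-1})$, and the block is invertible by
Lemma~\ref{lem table}.
\end{proof}

Taking for $\mathcal S$ the diagonal $p$-subgroups of a direct product, we
obtain:

\begin{corollary}\label{cor basis}
For any groups $G$ and $H$, the elements $b(Q,(t,s))$, indexed by the conjugacy
classes of pairs $(Q,(t,s))$ in $H\times G$ with $Q$ diagonal, form an $R$-basis
of $RT^\Delta(H,G)$. In particular, $RT^\Delta(H,G)$ is spanned by traces of
twisted $(H,G)$-bisets.
\end{corollary}

\section{Composition formula}\label{sec composition}

In this section we use the trace to construct a functor on $\RP$.

\begin{notation}
For a $\DD$-pair $(L,u)$ we make the set $\Lu$, with actions by multiplication,
into a twisted biset in two ways:
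\begin{align*}
I_u&\text{ is the twisted $(\Lu,(L,u))$-biset with }\sigma(g)=gu^{-1},\\
J_u&\text{ is the twisted $((L,u),\Lu)$-biset with }\sigma(g)=ug.
\end{align*}
For a second $\DD$-pair $(M,v)$ and a twisted $((M,v),(L,u))$-biset $\Omega$, we
set
\[
\Psi(\Omega):=\frac1{|u|}\,\tr(I_v\,\Omega\,J_u)\in RT^\Delta(\Mv,\Lu).
\]
We also put $E_{L,u}:=\Psi(\Id_{(L,u)})=\frac1{|u|}\tr(I_uJ_u)$.
\end{notation}

The $(\Mv\times\Lu)$-set $I_v\Omega J_u$ is induced from the $(M\times L)$-set
$\Omega$, and $\sigma(h,\omega,g)=(hv^{-1},\sigma\omega,ug)$. So its orbits
correspond to those of $\Omega$, compatibly with $\sigma$. For $\Omega=\Omega_Q$,
the map $(h,g)Q\mapsto(h,Q,g^{-1})$ identifies it with $(\Mv\times\Lu)/Q$, on
which $\sigma$ is right multiplication by $(v,u)^{-1}$. Using
Lemma~\ref{lem trace}, we get
\begin{equation}\label{eqn Psi}
\Psi(\Omega)=\Psi(\Omega^\circ)\qquad\text{and}\qquad
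\Psi(\Omega_Q)=\frac1{|u|}\,b(Q,(v,u)).
\end{equation}

\begin{lemma}\label{lem JI}
Let $(L,u)$ be a $\DD$-pair, $G$ a group and $X$ a twisted $((L,u),G)$-biset.
Then $J_uI_uX$ is isomorphic to the disjoint union of $|u|$ copies of $X$.
\end{lemma}

\begin{proof}
Multiplication in $\Lu$ identifies $J_uI_uX$ with $\Lu\times_LX$, where
$\sigma(a,x)=(uau^{-1},\sigma x)$. This is the disjoint union of the subsets
$u^iL\times_LX$ for $0\le i<|u|$. The map
\[
f_i\colon X\to u^iL\times_LX,\qquad x\mapsto(u^i,\sigma^{-i}x),
\]
is a bijection and commutes with $\sigma$. For $l\in L$ and $g\in G$ we have
\[
f_i(lxg)=\bigl(u^i,\,u^{-i}(l)\,\sigma^{-i}(x)\,g\bigr)
=\bigl(lu^i,\,\sigma^{-i}(x)\,g\bigr)=l\,f_i(x)\,g.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop composition}
Let $(L,u)$, $(M,v)$ and $(N,w)$ be $\DD$-pairs, $\Omega$ a twisted
$((M,v),(L,u))$-biset and $\Gamma$ a twisted $((N,w),(M,v))$-biset. Then
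\[
\Psi(\Gamma)\,\Psi(\Omega)=\Psi(\Gamma\Omega)=\Psi((\Gamma\Omega)^\circ).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem trace}, and by Lemma~\ref{lem JI} applied to $\Omega J_u$,
\[
\Psi(\Gamma)\,\Psi(\Omega)
=\frac1{|v||u|}\,\tr(I_w\,\Gamma\,J_vI_v\,\Omega\,J_u)
=\frac1{|u|}\,\tr(I_w\,\Gamma\Omega\,J_u)=\Psi(\Gamma\Omega).
\]
The second equality of the statement is part of (\ref{eqn Psi}).
\end{proof}

In particular $E_{L,u}$ is an idempotent, and
$E_{M,v}\Psi(\Omega)E_{L,u}=\Psi(\Omega)$.

\begin{definition}
The category $\RD$ has the $\DD$-pairs as objects, and
$E_{M,v}RT^\Delta(\Mv,\Lu)E_{L,u}$ as module of morphisms from $(L,u)$ to
$(M,v)$. Morphisms are composed as in $\pp$.
\end{definition}

By Proposition~\ref{prop composition}, $\Psi$ extends to an $R$-linear functor
$\Psi\colon\RP\to\RD$ which is the identity on objects.

\begin{remark}
For a pair $(P,s)$ in $G$, the module $k[P\langle s\rangle/P]$ is the direct sum
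of the one-dimensional modules $k_\lambda$, for
$\lambda\in\Hom(P\langle s\rangle,k^\times)$. Right multiplication by $s^{-1}$
acts on $k_\lambda$ as $\lambda(s)^{-1}$. Inducing to $G$ gives
\[
b(P,s)=\sum_\lambda\widetilde{\lambda(s)}^{-1}\,
[\Ind_{P\langle s\rangle}^Gk_\lambda].
\]
Together with (\ref{eqn Psi}), this shows that $E_{L,u}$ is the idempotent of
\cite[Notation~8.1]{BBY}, so that $\RD$ is the category of
\cite[Definition~8.5]{BBY}. It also shows that $\Psi(\Omega_Q)$ is the element
$\Psi^{M,v}_{L,u}(Q)$ of \cite[Notation~9.1]{BBY}.
\end{remark}

\section{The main theorem}\label{sec main}

We now deduce both assertions of the theorem of Boltje, Bouc and Y\i lmaz from
Corollary~\ref{cor basis}.

\begin{lemma}\label{lem factor}
Every morphism in $\pp$ is a finite sum of composites $y\,E_{L,u}\,x$, where the
$(L,u)$ are $\DD$-pairs and $x$, $y$ are morphisms in $\pp$.
\end{lemma}

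\begin{proof}
It suffices to treat a basis element $b(Q,(t,s))$ of $RT^\Delta(H,G)$. Write
$Q=\{(\alpha(l),l)\mid l\in L\}$ with $L\le G$ a $p$-subgroup and
$\alpha\colon L\to H$ an injective homomorphism. Since $(t,s)$ normalizes $Q$,
conjugation by $s$ induces an automorphism $u$ of $L$ of $p'$-order, and
$t\alpha(l)t^{-1}=\alpha(u(l))$.

Thus $X:=G$, with $\sigma(g)=sg$, is a twisted $((L,u),G)$-biset. Likewise
$Y:=H$, with $L$ acting through $\alpha$ and $\sigma(h)=ht^{-1}$, is a twisted
$(H,(L,u))$-biset. The isomorphism $(H\times G)/Q\to YX$,
$(h,g)Q\mapsto(h,g^{-1})$, shows that $\tr(YX)=b(Q,(t,s))$. By
Lemma~\ref{lem trace} and two applications of Lemma~\ref{lem JI},
\[
\tr(YJ_u)\,E_{L,u}\,\tr(I_uX)=\frac1{|u|}\,\tr(Y\,J_uI_u\,J_uI_u\,X)
=|u|\,b(Q,(t,s)).
\]
As $|u|$ is invertible in $R$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm main}
The functor $\Psi\colon\RP\to\RD$ is full and has kernel $\ID$. Hence it induces
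an isomorphism of $R$-linear categories $\overline{\RP}\cong\RD$.
\end{theorem}

\begin{proof}
Fix $\DD$-pairs $(L,u)$ and $(M,v)$. By Corollary~\ref{cor basis},
$RT^\Delta(\Mv,\Lu)$ is spanned by the traces of twisted $(\Mv,\Lu)$-bisets $X$.
By Lemma~\ref{lem trace} and (\ref{eqn Psi}),
\[
E_{M,v}\,\tr(X)\,E_{L,u}=\frac1{|v||u|}\,\tr(I_v\,J_vXI_u\,J_u)
=\frac1{|v|}\,\Psi\bigl((J_vXI_u)^\circ\bigr).
\]
So $\Psi$ is full.

The centralizer of $(v,u)$ in $\Mv\times\Lu$ is
$C:=M^v\langle v\rangle\times L^u\langle u\rangle$. It permutes the
$(v,u)$-invariant diagonal subgroups $Q$ of $M\times L$, and two pairs
$(Q,(v,u))$ and $(Q',(v,u))$ are conjugate in $\Mv\times\Lu$ exactly when $Q$
and $Q'$ are conjugate under $C$. By (\ref{eqn Psi}) and
Corollary~\ref{cor basis}, $\Psi(\Omega_Q)$ depends only on the $C$-orbit of
$Q$, and the values on distinct orbits are linearly independent. By
Lemma~\ref{lem orbits}(a), the classes $[\Omega_Q]$ span
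$\Hom_{\RP}((L,u),(M,v))$. So the kernel of $\Psi$ on this module is spanned by
the differences
\[
[\Omega_Q]-[\Omega_{{}^cQ}],\qquad c\in C.
\]
By telescoping, we may restrict $c$ to a generating set of $C$. We take
$M^v\times L^u$ together with $(v,u)$ and $(v,1)$. For $c\in M^v\times L^u$ the
difference is zero, because right multiplication by $c^{-1}$ is an isomorphism
$\Omega_Q\to\Omega_{{}^cQ}$ of twisted bisets. For $c=(v,u)$ it is zero because
${}^cQ=Q$. For $c=(v,1)$ we obtain the elements that span $\ID((M,v),(L,u))$.
\end{proof}

\begin{corollary}
The categories of $R$-linear functors $\pp\to\RMod$ and
$\overline{\RP}\to\RMod$ are equivalent. The equivalence sends a diagonal
$p$-permutation functor $F$ to the functor
$(L,u)\mapsto F(E_{L,u})\bigl(F(\Lu)\bigr)$, on which a biset $\Omega$ acts by
$F(\Psi(\Omega))$.
\end{corollary}

\begin{proof}
For an essentially small $R$-linear category $\mathcal C$, let $\mathcal C^+$ be
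obtained by formally adjoining finite direct sums and then images of
idempotents. Since $\RMod$ has these sums and images, an $R$-linear functor
$\mathcal C\to\RMod$ extends to $\mathcal C^+$, uniquely up to isomorphism, and
natural transformations extend uniquely. So restriction from $\mathcal C^+$ to
$\mathcal C$ is an equivalence of functor categories.

By definition, $\RD$ embeds fully faithfully in $(\pp)^+$, the pair $(L,u)$
going to the image of $E_{L,u}$. Lemma~\ref{lem factor}, applied to the identity
of a group $G$, says that $G$ is a direct summand of a finite direct sum of
objects of $\RD$. The same then holds for every object of $(\pp)^+$, so
$(\RD)^+\to(\pp)^+$ is an equivalence. Hence $\pp$ and $\RD$ have equivalent
categories of $R$-linear functors to $\RMod$, and Theorem~\ref{thm main}
replaces $\RD$ by $\overline{\RP}$.
\end{proof}

\end{document}
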